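\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\V{\mathcal{V}}
\def\eps{\varepsilon}
\def\wto{\rightharpoonup}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On Counting Congruent Simplices in the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finite configurations in $S^d$, $d\ge2$, which obey a counting lemma. They are the linearly independent ones, with the single exception of the orthonormal basis. The new case is that of $d+1$ points, which includes triangles in $S^2$. Existence of extremal sets, supersaturation and a density theorem follow.
\end{abstract}

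\maketitle

\section{Introduction}

Let $d\ge2$, and let $P=(p_1,\dots,p_k)$ be a configuration of distinct points of the unit sphere $S^d\subset\R^{d+1}$. We are concerned with the multilinear forms
$$T_P(f_1,\dots,f_k)=\int_{SO(d+1)}\prod_{j=1}^k f_j(gp_j)\,dg,$$
where $dg$ is Haar probability measure and the $f_j:S^d\to\C$ are bounded Borel functions. If every $f_j$ is the indicator function of a set $A$, this is the probability that a random copy of $P$ lies in $A$. One would like to read this probability off a blurred picture of $A$, with an error which is small uniformly in $A$. Such a statement is called a counting lemma, and it amounts to weak continuity of $T_P$.

Castro-Silva \cite{CS} proved a counting lemma for at most $d$ linearly independent points, and built on it a theory of sets with forbidden configurations. He left open what happens for other configurations, in particular for simplices with $d+1$ vertices. The same limit on the number of points appears in Bourgain's theorem on simplices in $\R^d$ \cite{B}. On $S^2$ it admits pairs of points, but no triangle.

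Here we decide the question for every configuration.

\subsection{Review}
Normalized surface measure is denoted by $\sigma$, and weak$^*$ convergence in $L^\infty$ by $\wto$. For a finite family $\F$ of configurations, a measurable set $A\subset S^d$ is \emph{$\F$-free} if it contains no congruent copy of any member of $\F$. Let $m(\F)$ be the supremum of the measures of such sets. Witsenhausen \cite{W} asked for its value for a pair of orthogonal vectors. DeCorte and Pikhurko \cite{DP} showed that it is attained when $\F$ consists of pairs. Bukh \cite{Bu} found a product formula for its Euclidean analogue. The extensions of these results in \cite{CS} rest on the following.

\begin{theorem}[\cite{CS}]
If $P$ consists of at most $d$ linearly independent points, then $f\mapsto T_P(f,\dots,f)$ is weak$^*$ continuous on the unit ball of $L^\infty(S^d)$.
\end{theorem}

When $k\le d$ and all points but one are frozen, the last one still moves over a sphere of positive dimension, and averaging over that sphere is smoothing. When $k=d+1$ the last point cannot move at all.

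We will use only the case of two points, in the following form. Write $\H_l$ for the space of spherical harmonics of degree $l$, and $f^{[l]}$ for the projection of $f$ onto $\H_l$.

\begin{lemma}\label{pair}
Let $(p^\nu,q^\nu)\to(p,q)$ with $q\ne\pm p$, and let $f^\nu\wto f$, $h^\nu\wto h$. Then $T_{(p^\nu,q^\nu)}(f^\nu,h^\nu)\to T_{(p,q)}(f,h)$. If $d=2$, then moreover
\begin{equation}\label{pairweak}
f^\nu(gp^\nu)h^\nu(gq^\nu)\wto f(gp)h(gq)\quad\text{in }L^\infty(SO(3)),
\end{equation}
and, locally uniformly in $(p,q)$,
\begin{equation}\label{improving}
T_{(p,q)}(|f|,|h|)\le C\|f\|_{8/5}\|h\|_{8/5}.
\end{equation}
\end{lemma}

\begin{proof}
By the Funk--Hecke formula, $T_{(p,q)}(f,h)=\sum_lC_l(p\cdot q)\int f^{[l]}h^{[l]}\,d\sigma$. Here $C_l$ is the ultraspherical polynomial normalized by $C_l(1)=1$, and $C_l=O((1+l)^{-(d-1)/2})$ locally uniformly in $(-1,1)$ \cite{Sz}. This gives the first assertion. For $d=2$ it gives \eqref{improving} as well, since $L^{8/5}(S^2)\subset H^{-1/4}(S^2)$.

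A rotation of $\R^3$ is determined by the images of $p$ and $q$. So by the Stone--Weierstrass theorem, it is enough to test \eqref{pairweak} against products $a(gp)b(gq)$ with $a,b$ continuous. For these, apply the first assertion to $af^\nu$ and $bh^\nu$.
\end{proof}

\subsection{Result}
Call $P$ \emph{exceptional} if its points are linearly dependent, or form an orthonormal basis of $\R^{d+1}$.

\begin{theorem}\label{thm}
Let $d\ge2$. If $P$ is not exceptional, then
$$T_{P^\nu}(f_1^\nu,\dots,f_k^\nu)\to T_P(f_1,\dots,f_k)$$
whenever $P^\nu\to P$ and $f_j^\nu\wto f_j$ for each $j$. If $P$ is exceptional then this fails, even for $P^\nu=P$ and for functions $f_1^\nu=\dots=f_k^\nu$ with values in $[0,1]$.
\end{theorem}

Let $M_\delta f(x)$ be the average of $f(hx)$ over all rotations $h$ within distance $\delta$ of the identity. If $f^\nu$ is bounded and $\delta_\nu\to0$, then $M_{\delta_\nu}f^\nu-f^\nu\wto0$. By weak$^*$ compactness, Theorem~\ref{thm} therefore gives the counting lemma
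$$\lim_{\delta\to0}\ \sup_{|f_j|\le1}\big|T_P(f_1,\dots,f_k)-T_P(M_\delta f_1,\dots,M_\delta f_k)\big|=0$$
for every nonexceptional $P$. For triangles this is an effect of curvature. In the Euclidean plane the third vertex is a complex linear combination of the other two, and characters show that the corresponding trilinear form is never weakly continuous.

Let $I_\F(f)$ be the sum of $T_P(f,\dots,f)$ over the members $P$ of $\F$ and their mirror images.

\begin{corollary}\label{cor}
Let $\F$ be a finite family of nonexceptional configurations.
\begin{itemize}
\item[(i)] Some $\F$-free set has measure $m(\F)$.
\item[(ii)] For each $\eps>0$ there is $c>0$ such that $I_\F(1_A)\ge c$ whenever $\sigma(A)\ge m(\F)+\eps$.
\item[(iii)] The function $m$ is continuous at $\F$.
\item[(iv)] If the diameters of the configurations $Q^\nu$ tend to zero, then
$$m(\F\cup\{Q^\nu\})-m(\F)\,m(\{Q^\nu\})\to0.$$
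\end{itemize}
\end{corollary}

These conclusions are modelled on those obtained in \cite{CS} for $k\le d$. Averaging shows that $m(\{Q\})\le1-1/k$ if $Q$ has $k$ points. So (iv) contains a density theorem for full-dimensional simplices: from any sequence of linearly independent configurations with diameters tending to zero, one can select $n$ such that every set of measure greater than $(\frac d{d+1})^n+\eps$ contains a copy of one of them. Our proofs use compactness, and give no rates.

The main case is that of triangles in $S^2$. We show that a failure of weak continuity produces a resonance between local frequencies, and then that there are no resonances. This plan goes back to Joly, M\'etivier and Rauch \cite{JMR}; quantitative forms are due to Christ \cite{C} and to Christ, Durcik and Roos \cite{CDR}. Those works treat planar webs and translation invariant corners, rather than the three maps $SO(3)\to S^2$ which occur here. We also use Young measures with values in a space of rescaled functions, as in Alberti and M\"uller \cite{AM}, and the spectral approach to pairwise independent joinings, for which see Host \cite{H}.

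\section{First reduction}

Except in \S\ref{higher}, we take $d=2$ and $k=3$, and write $G=SO(3)$. The Haar measure of $E\subset G$ is $|E|$. The purpose of this section is to pass to functions with a single scale of oscillation.

Let $\K$ be a compact set of nonexceptional triangles, invariant under permutation of the vertices. Let $\beta(\lambda)$ be the supremum of $|T_P(f_1,f_2,f_3)|$ over all $P\in\K$ and all polynomials $f_j$ of degree $\le4\lambda$ such that $|f_j|\le1$ on $S^2$ and $f_1^{[l]}=0$ for $l<\lambda$.

\begin{proposition}\label{single}
$\beta(\lambda)\to0$ as $\lambda\to\infty$.
\end{proposition}

Let us see why this implies Theorem~\ref{thm} for nonexceptional triangles. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The operators $L_nf=\sum_l\chi(2^{-n}l)f^{[l]}$ are bounded on $L^p(S^2)$ for $1\le p\le\infty$, uniformly in $n$ \cite[Chapter 2]{DX}. Put $D_n=L_n-L_{n-1}$. Suppose that $|f_j|\le1$, $P\in\K$ and $n\ge3$. The increment
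\begin{equation}\label{increment}
T_P(L_nf_1,L_nf_2,L_nf_3)-T_P(L_{n-1}f_1,L_{n-1}f_2,L_{n-1}f_3)
\end{equation}
is a sum of three terms. Up to a permutation of the indices, each has the form $T_P(D_nf_1,L_af_2,L_bf_3)$ with $a,b\in\{n-1,n\}$.

If $f\in\H_l$, then $g\mapsto f(gp)$ is a matrix coefficient of the representation $\H_l$. Since $\H_l$ does not occur in $\H_{l'}\otimes\H_{l''}$ for $l>l'+l''$, we have $T_P(D_nf_1,L_{n-3}f_2,L_{n-3}f_3)=0$. Our term therefore equals
$$T_P\big(D_nf_1,(L_a-L_{n-3})f_2,L_bf_3\big)+T_P\big(D_nf_1,L_{n-3}f_2,(L_b-L_{n-3})f_3\big).$$
Freeze $f_3$, and regard the first summand as a bilinear form in $(f_1,f_2)$. Its norm is $O(\beta(2^{n-1}))$ on $L^\infty\times L^\infty$, and $O(1)$ on $L^{8/5}\times L^{8/5}$ by \eqref{improving}. By interpolation its norm on $L^2\times L^2$ is $O(\beta(2^{n-1})^{1/5})$. It involves only those harmonics of $f_1,f_2$ whose degrees lie between $2^{n-3}$ and $2^{n+1}$. The second summand is handled in the same way. Thus \eqref{increment} is at most
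$$C\beta(2^{n-1})^{1/5}\sum_{j=1}^3\ \sum_{2^{n-3}\le l\le2^{n+1}}\|f_j^{[l]}\|_2^2$$
in absolute value. Since $L_nf_j\to f_j$ in $L^3$, summation over $n>N$ gives
$$\big|T_P(f_1,f_2,f_3)-T_P(L_Nf_1,L_Nf_2,L_Nf_3)\big|\le C\sup_{\lambda\ge2^N}\beta(\lambda)^{1/5}.$$
For fixed $N$, $f^\nu\wto f$ implies that $L_Nf^\nu\to L_Nf$ uniformly. The required continuity follows, on taking $\K$ to contain a neighborhood of the given triangle.

\section{Second reduction}

Suppose that Proposition~\ref{single} is false. Then there are $\lambda_\nu\to\infty$, triangles $P^\nu\to P\in\K$, and polynomials $f_j^\nu$ as in the definition of $\beta(\lambda_\nu)$, such that
\begin{equation}\label{bad}
\lim_{\nu\to\infty}T_{P^\nu}(f_1^\nu,f_2^\nu,f_3^\nu)\ne0.
\end{equation}
In this section we replace these functions by stationary random fields. From now on $P$ is fixed, and for $g\in G$ we abbreviate $x_j=gp_j$.

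\begin{lemma}\label{young}
Let $Y$ be a compact metric space, let $\Phi_j^\nu:S^2\to Y$ be Borel maps, and let $P^\nu\to P$. Along a subsequence, the laws of
$$\big(x,\Phi_j^\nu(x)\big)\qquad\text{and}\qquad\big(g,\Phi_1^\nu(gp_1^\nu),\Phi_2^\nu(gp_2^\nu),\Phi_3^\nu(gp_3^\nu)\big)$$
converge weakly to measures $d\sigma(x)\,d\pi_{j,x}$ and $dg\,d\Pi_g$, where $\pi_{j,x}$ and $\Pi_g$ are Borel families of probability measures on $Y$ and $Y^3$. For almost every $g$, the three coordinates are pairwise independent under $\Pi_g$, and have laws $\pi_{j,x_j}$.
\end{lemma}

\begin{proof}
The first assertion is compactness and disintegration. It implies that $\psi\circ\Phi_j^\nu\wto\int\psi\,d\pi_{j,\cdot}$ for $\psi\in C(Y)$. By \eqref{pairweak}, for $i\ne j$ and almost every $g$,
$$\int\psi(y_i)\psi'(y_j)\,d\Pi_g=\int\psi\,d\pi_{i,x_i}\int\psi'\,d\pi_{j,x_j}.$$
Let $\psi,\psi'$ run through a countable dense subset of $C(Y)$.
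\end{proof}

Take $Y$ to be the space of all $4$-Lipschitz functions $F:\R^3\to\C$ with $|F|\le1$, under locally uniform convergence. Translations act on it by $\tau_\omega F=F(\cdot+\omega)$. Let $R_\omega^\nu\in G$ be the exponential of the linear map $v\mapsto\lambda_\nu^{-1}\omega\times v$, and define
$$\Phi_j^\nu(x)(\omega)=f_j^\nu(R_\omega^\nu x).$$
Bernstein's inequality on great circles shows that $\Phi_j^\nu(x)\in Y$. Apply Lemma~\ref{young}. By \eqref{bad},
\begin{equation}\label{nonzero}
\int F_1(0)F_2(0)F_3(0)\,d\Pi_g\ne0\quad\text{for a set of $g$ of positive measure.}
\end{equation}

For bounded $\omega,\omega'$ we have $R^\nu_{\omega'}R^\nu_\omega=R^\nu_{\omega'+\omega}+O(\lambda_\nu^{-2})$. Hence the distance in $Y$ between $\Phi_j^\nu(R_\omega^\nu x)$ and $\tau_\omega\Phi_j^\nu(x)$ tends to zero, uniformly in $x$ and in bounded $\omega$. The substitutions $x\mapsto R_\omega^\nu x$ and $g\mapsto R_\omega^\nu g$ preserve measure and tend to the identity. Also $R_{tx}^\nu x=x$ for $t\in\R$. Passing to the limit, first for rational $\omega,t$ and then for all by continuity, we find that for almost every $x$ and $g$:
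\begin{itemize}
\item[(a)] $\pi_{j,x}$ is translation invariant, and $\Pi_g$ is invariant under simultaneous translation of its three coordinates;
\item[(b)] $\pi_{j,x}$-almost every $F$ satisfies $\tau_{tx}F=F$ for all $t\in\R$.
\end{itemize}
By (a) and Bochner's theorem there are finite measures $\mu_{j,x}$ on $\R^3$ such that
$$\int e^{i\xi\cdot\omega}\,d\mu_{j,x}(\xi)=\int F(\omega)\overline{F(0)}\,d\pi_{j,x}(F).$$
By (b), $\mu_{j,x}$ is supported in the tangent plane $x^\perp$. We set $\mu_{j,x}=0$ on a Borel null set containing the excluded points $x$, so that these are Borel families.

Next we claim that
\begin{equation}\label{noatom}
\mu_{1,x}(\{0\})=0\quad\text{for almost every }x.
\end{equation}
Fix $H>0$. The average of $f(R_\omega^\nu x)$ over the sphere $|\omega|=H$ is an average over the conjugacy class of rotations through the angle $\theta=H/\lambda_\nu$. It acts on $\H_l$ as multiplication by
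$$\frac{\sin((l+\frac12)\theta)}{(2l+1)\sin(\theta/2)},$$
whose modulus is at most $2/H$ if $l\ge\lambda_\nu$ and $\nu$ is large. Denoting by $F_H$ the average of $F$ over that sphere, we obtain
$$\int\mu_{1,x}(\{0\})\,d\sigma(x)\le\iint|F_H|^2\,d\pi_{1,x}\,d\sigma(x)\le4H^{-2}.$$
As $H$ is arbitrary, \eqref{noatom} follows.

\section{Third reduction}

We now extract an exact functional equation from \eqref{nonzero}. By a \emph{triple} we mean three Borel maps $\xi_j:S^2\to\R^3$ with $\xi_j(x)\cdot x=0$. A triple is a \emph{solution on} $E\subset G$ if
\begin{equation}\label{res}
\xi_1(gp_1)+\xi_2(gp_2)+\xi_3(gp_3)=0\quad\text{for almost every }g\in E.
\end{equation}
The freedom to turn a triangle about one vertex enters through the next remark.

\begin{lemma}\label{turn}
Let $\rho_x$ be a Borel family of finite measures on $x^\perp\setminus\{0\}$, and let $i\ne j$. Then $\rho_{x_i}\{v:v\cdot x_j=0\}=0$ for almost every $g$.
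\end{lemma}

\begin{proof}
Given $x_i$, the point $x_j$ is uniformly distributed on a nondegenerate circle with axis $x_i$. Any nonzero $v\in x_i^\perp$ is orthogonal to exactly two points of that circle. Apply Fubini's theorem.
\end{proof}

\begin{lemma}\label{extract}
There are a set $E\subset G$ of positive measure and a solution on $E$ such that $\xi_1(gp_1)\ne0$ for all $g\in E$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{turn} to the image of $\mu_{i,x}\times\mu_{i,x}$ under $(\xi,\xi')\mapsto\xi-\xi'$, with the origin removed. It shows that for almost every $g$ and all $i\ne j$,
\begin{equation}\label{planes}
\text{the nonatomic part of $\mu_{i,x_i}$ vanishes on every plane $\{\xi:\xi\cdot x_j=t\}$.}
\end{equation}
Fix $g$ for which this, (a), (b), \eqref{nonzero} and the conclusion of Lemma~\ref{young} all hold. Write $\E$ for integration against $\Pi_g$, and $U_\omega$ for the unitary action of translations on $L^2(\Pi_g)$. Regard each $L^2(\pi_{j,x_j})$ as an invariant subspace of $L^2(\Pi_g)$. For $u_j\in L^2(\pi_{j,x_j})$, pairwise independence gives
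\begin{equation}\label{l2}
|\E\,u_1u_2u_3|\le\|u_2\|_2\|u_1u_3\|_2=\prod_{j=1}^3\|u_j\|_2.
\end{equation}

The function $F_j(0)$ has spectral measure $\mu_{j,x_j}$. Decompose it in $L^2(\pi_{j,x_j})$ as $b_j+c_j$, according to the atomic and nonatomic parts of this measure. By (b), any $u_2$ is fixed by $U_{tx_2}$. Hence
$$|\E\,c_1u_2u_3|\le\|u_2\|_2\lim_{H\to\infty}\Big\|\frac1H\int_0^HU_{tx_2}(c_1u_3)\,dt\Big\|_2.$$
The square of the limit is the mass which the spectral measure of $c_1u_3$ assigns to the plane $\xi\cdot x_2=0$. Since the first and third coordinates are independent, that spectral measure is the convolution of those of $c_1$ and $u_3$. By \eqref{planes} the mass is zero. Thus $\E\,c_1u_2u_3=0$ for all $u_2,u_3$. The same holds with the indices permuted, and so
$$\E\,b_1b_2b_3=\E\,F_1(0)F_2(0)F_3(0)\ne0.$$

Each $b_j$ is an orthogonal sum of eigenfunctions of $U_\omega$, with eigenvalues $e^{i\xi\cdot\omega}$, where $\xi$ runs over the atoms of $\mu_{j,x_j}$. A product of three eigenfunctions has mean zero unless their frequencies add up to zero. In view of \eqref{l2}, the three measures $\mu_{j,x_j}$ must have atoms whose sum is zero. This is so for a set of $g$ of positive measure, and by \eqref{noatom} we may assume that the first atom is not the origin.

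Finally, $\{(x,\xi):\mu_{j,x}(\{\xi\})>0\}$ is a Borel set with countable sections. By the Lusin--Novikov theorem \cite[18.10]{K} it is a countable union of graphs of Borel functions, which we extend by zero to $S^2$. One of the countably many triples formed from these functions has the stated property.
\end{proof}

\section{Handling measurable solutions}

So far \eqref{res} is known only on a measurable set, for measurable unknowns. We will show that the solutions on a suitable such set form a finite-dimensional space on which small rotations act. This forces them to be analytic.

Call a measurable subset of $E$ \emph{saturated} if, for each $j$, it agrees up to a null set with $\{g\in E:gp_j\in A_j\}$ for some Borel set $A_j\subset S^2$. The sa\-tu\-rated sets form a $\sigma$-algebra. Call $E$ \emph{indecomposable} if $|E|>0$ and every saturated subset has measure $0$ or $|E|$.

\begin{lemma}
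Every set $E\subset G$ of positive measure has an indecomposable subset.
\end{lemma}

\begin{proof}
An atom of the $\sigma$-algebra is indecomposable. If there were no atom, repeated bisection would give an orthogonal sequence $r^\nu:E\to\{\pm1\}$ with
$$r^\nu(g)=r_1^\nu(gp_1)=r_2^\nu(gp_2)\quad\text{almost everywhere on }E,$$
where $r_j^\nu:S^2\to\{\pm1\}$. Along a subsequence, $r_j^\nu\wto r_j$. By orthogonality, $r_1(gp_1)=0$ almost everywhere on $E$. But \eqref{pairweak} gives $r_1(gp_1)r_2(gp_2)=1$ there.
\end{proof}

We may thus assume that the set $E$ of Lemma~\ref{extract} is indecomposable. Regard a triple as the function
$$\xi(g)=\big(\xi_1(gp_1),\xi_2(gp_2),\xi_3(gp_3)\big)\in(\R^3)^3.$$
Let $\V$ be the real vector space of restrictions to $E$ of solutions on $E$, modulo null functions, with the topology of convergence in measure. We postpone the proof of the following compactness statement to \S\ref{last}.

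\begin{lemma}\label{dichotomy}
Let $E$ be indecomposable. Let $\xi^\nu$ be solutions on sets $E_\nu$ with $|E\setminus E_\nu|\to0$. Along a subsequence, either $|\xi^\nu|\to\infty$ in measure on $E$, or $\xi^\nu$ converges in measure on $E$ to an element of $\V$.
\end{lemma}

Applying this to the multiples $\nu v$ of an element $v\in\V$, we see that
\begin{equation}\label{unique}
\text{an element of $\V$ which vanishes on a set of positive measure is zero.}
\end{equation}
The lemma also shows that $\{v\in\V:\int_E\min(1,|v|)\le|E|/2\}$ is a compact neighborhood of zero. A locally compact Hausdorff topological vector space has finite dimension, so $\dim\V<\infty$.

\begin{lemma}\label{stable}
There exists $\delta>0$ with the following property. Any solution on a set $E'$ with $|E\setminus E'|<\delta$ coincides with an element of $\V$ outside a subset of $E$ of measure $\le|E|/10$.
\end{lemma}

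\begin{proof}
For a measurable function $u$ on $E$, define
$$N(u)=\min\big\{t\ge0:|\{g\in E:|u(g)|>t\}|\le|E|/10\big\}.$$
Then $N(cu)=|c|N(u)$, and $N$ is lower semicontinuous under convergence in measure. If $|u^\nu|$ tends to $0$ or to $\infty$ in measure, then $N(u^\nu)$ tends to $0$ or to $\infty$, respectively. By Lemma~\ref{dichotomy}, applied to a minimizing sequence, $\inf_{v\in\V}N(\xi-v)$ is attained for each triple $\xi$.

If the lemma were false, this minimum would be positive for certain solutions $\xi^\nu$ on sets $E_\nu\subset E$ with $|E\setminus E_\nu|\to0$. Subtracting the minimizers and multiplying by constants, we may assume that
$$1=N(\xi^\nu)\le N(\xi^\nu-v)\quad\text{for all }v\in\V.$$
The equality excludes the first alternative of Lemma~\ref{dichotomy}, and the inequality excludes the second.
\end{proof}

\begin{lemma}\label{global}
There is a continuous solution on all of $G$ with $\xi_1\not\equiv0$.
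\end{lemma}

\begin{proof}
If $\xi$ is a solution on $E$ and $h\in G$, then $x\mapsto h\xi_j(h^{-1}x)$ defines a solution on $hE$. Moreover $|E\setminus hE|\to0$ as $h$ tends to the identity. By Lemma~\ref{stable} there is a neighborhood $\mathcal U$ of the identity such that, for $h\in\mathcal U$ and $v\in\V$, some element $A_hv\in\V$ satisfies
\begin{equation}\label{action}
(A_hv)(g)=hv(h^{-1}g)
\end{equation}
on a subset of $E\cap hE$ of measure at least $\frac45|E|$. By \eqref{unique} this element is unique.

The map $A_h$ is linear, and $A_{hh'}=A_hA_{h'}$ whenever $h,h',hh'\in\mathcal U$. Indeed, by at most three applications of \eqref{action}, each of the identities in question holds on a set of measure at least $\frac25|E|$, and then \eqref{unique} applies.

If $h_\nu$ tends to the identity, then $h_\nu v(h_\nu^{-1}\,\cdot)\to v$ in measure on $E$. By Lemma~\ref{dichotomy}, every subsequence of $A_{h_\nu}v$ has a further subsequence which converges in $\V$. Its limit agrees with $v$ on a set of measure at least $\frac45|E|$, and so equals $v$. Thus, near the identity, $h\mapsto A_h$ is a continuous local homomorphism into $GL(\V)$. It extends to a real analytic representation of the simply connected cover $\widetilde G=SU(2)$.

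Let $v$ be given by the solution of Lemma~\ref{extract}. Fix Borel representatives of a basis of $\V$, so that $(A_hv)(g)$ is defined for each $g\in E$ and is analytic in $h$. By Fubini's theorem there is a $g\in E$ for which \eqref{action} holds, with $h^{-1}g\in E$, for a set of $h$ of positive measure. Consequently there is an analytic map $\zeta=(\zeta_1,\zeta_2,\zeta_3):\widetilde G\to(\R^3)^3$ which agrees with the lift of $v$ on a set $B$ of positive measure lying over $E$. In particular $\zeta_1\not\equiv0$.

The identities $\sum_j\zeta_j(g)=0$ and $\zeta_j(g)\cdot gp_j=0$ hold almost everywhere on $B$, hence everywhere. Let $K_j\subset\widetilde G$ be the stabilizer of $p_j$, which is a circle. The set of $(g,\kappa)\in\widetilde G\times K_j$ with $g,g\kappa\in B$ has positive measure, and $\zeta_j(g\kappa)=\zeta_j(g)$ on this set. So this identity also holds everywhere, and $\zeta_j(g)$ is a continuous function of $gp_j$.
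\end{proof}

\section{The end of the proof}

Up to this point we have used only that $p_i\ne\pm p_j$. The full hypothesis on $P$ is needed for the following algebraic fact.

\begin{lemma}\label{fermat}
Let $P$ be a nonexceptional triangle. If $\phi_j\in C(S^2)$ satisfy $\sum_j\phi_j(gp_j)=0$ for all $g\in G$, then each $\phi_j$ is constant.
\end{lemma}

\begin{proof}
Suppose that $\phi_j^{[l]}\ne0$ for some $j$ and some $l\ge1$. Let $e_j\in\H_l^*$ be evaluation at $p_j$. By the Schur orthogonality relations, the hypothesis implies that $\sum_j\phi_j^{[l]}\otimes e_j=0$ in $\H_l\otimes\H_l^*$. Hence $\sum_jc_je_j=0$ for some $c_j\in\C$, not all zero.

For $z\in\C^3$ with $z\cdot z=0$, the polynomial $(x\cdot z)^l$ belongs to $\H_l$. Use the coordinates $w_j=p_j\cdot z$ in $\C^3$, and let $(p_j^*)$ be the basis dual to $(p_j)$. We have shown that $\sum_jc_jw_j^l$ vanishes on the zero set of
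$$Q(w)=z\cdot z=\sum_{i,j}(p_i^*\cdot p_j^*)w_iw_j.$$
A nondegenerate ternary quadratic form is irreducible, so $Q$ divides $\sum_jc_jw_j^l$.

If some $c_j$ is zero, the latter polynomial is a product of linear factors, which is impossible. Otherwise it defines a nonsingular projective plane curve, so it is irreducible and must be a constant multiple of $Q$. Then $Q$ is diagonal. The basis $(p_j^*)$ is therefore orthogonal, and so is $(p_j)$, contrary to hypothesis.
\end{proof}

Apply Lemma~\ref{fermat} to each Cartesian component of the solution in Lemma~\ref{global}. It follows that $\xi_1$ is a constant vector. Being tangent to the sphere at every point, it is zero. This contradiction proves Proposition~\ref{single}, and with it Theorem~\ref{thm} for nonexceptional triangles in $S^2$.

\section{Higher dimensions and consequences}\label{higher}

\subsection{Nonexceptional configurations}
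Let $P\subset S^d$ be nonexceptional. After adjoining points, and attaching the function $1$ to each, we may assume that $P$ is a nonorthogonal basis of $\R^{d+1}$. For fixed functions $T_P$ is continuous in $P$, as one sees by approximating them by continuous functions. By multilinearity it suffices to show that
$$T_{P^\nu}(f_1^\nu,\dots,f_{d+1}^\nu)\to0$$
if $|f_j^\nu|\le1$ for all $j$ and $f_a^\nu\wto0$ for some index $a$. We may pass to subsequences.

The dual basis $(p_j^*)$ contains a nonorthogonal pair. Number the points so that $a$ and the indices of this pair belong to $\{1,2,3\}$. Let $W$ be the span of $p_1^*,p_2^*,p_3^*$, so that $W^\perp$ is the span of the $p_j$ with $j\ge4$. The orthogonal projections $q_1,q_2,q_3$ of $p_1,p_2,p_3$ onto $W$ form the basis of $W$ dual to $p_1^*,p_2^*,p_3^*$. Hence $Q=(q_j/|q_j|)_{j=1}^3$ is a nonexceptional triangle in the unit sphere $S(W)$.

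After applying rotations which tend to the identity, we may assume that $p_j^\nu\in W^\perp$ for $j\ge4$. Define $q_j^\nu$ and $Q^\nu\to Q$ in the same way. For $j\le3$ and $u\in S(W)$, set
$$y_j^\nu(u)=p_j^\nu-q_j^\nu+|q_j^\nu|u\in S^d,\qquad f_{j,g}^\nu(u)=f_j^\nu\big(gy_j^\nu(u)\big).$$
Replacing $g$ by $gh$ and averaging over $h\in SO(W)$ gives
\begin{equation}\label{slice}
|T_{P^\nu}(f_1^\nu,\dots,f_{d+1}^\nu)|\le\int\big|T_{Q^\nu}(f_{1,g}^\nu,f_{2,g}^\nu,f_{3,g}^\nu)\big|\,dg.
\end{equation}
For $\psi\in C(S(W))$,
$$\int\Big|\int f_{a,g}^\nu(u)\psi(u)\,du\Big|^2dg=\iint\psi(u)\overline{\psi(u')}\,T_{(y_a^\nu(u),y_a^\nu(u'))}\big(f_a^\nu,\overline{f_a^\nu}\big)\,du\,du'.$$
By Lemma~\ref{pair} the integrand on the right tends to zero for $u'\ne\pm u$, and so the integral tends to zero. A diagonal argument over a countable dense set of functions $\psi$ yields a subsequence along which $f_{a,g}^\nu\wto0$ for almost every $g$. The case of triangles and dominated convergence now show that \eqref{slice} tends to zero.

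\subsection{Exceptional configurations}
Fix a unit vector $e$. If $\sum c_jp_j=0$ with real $c_j$, not all zero, let $\phi_j(x)=c_j\,x\cdot e$. If $P$ is an orthonormal basis, let $\phi_j(x)=(x\cdot e)^2-\frac1{d+1}$; this is a frame function in the sense of Gleason \cite{G}. In both cases the $\phi_j$ have mean zero, and $\sum_j\phi_j(gp_j)\equiv0$. The functions
$$f^\nu=\frac12+\frac1{2k}\sum_{j:\,\phi_j\not\equiv0}\cos(\nu\phi_j)$$
take values in $[0,1]$, and $f^\nu\wto\frac12$.

Expand $T_P(f^\nu,\dots,f^\nu)$ as a finite combination, with positive coefficients, of integrals $\int e^{i\nu\Psi(g)}\,dg$. Each $\Psi$ is real analytic with mean zero. Either $\Psi\equiv0$, or $\Psi$ has an absolutely continuous distribution and its integral tends to zero. The product of the constant terms contributes $2^{-k}$, and the relation $\sum_j\phi_j(gp_j)\equiv0$ contributes a further positive amount. So the limit exceeds $T_P(\frac12,\dots,\frac12)$. The proof of Theorem~\ref{thm} is complete, apart from Lemma~\ref{dichotomy}.

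\subsection{Proof of Corollary~\ref{cor}}
The arguments are of the kind used in \cite{Bu,DP,CS}. We first check that
\begin{equation}\label{removal}
\text{if $0\le f\le1$ and $I_\F(f)=0$, then $\{f>0\}$ differs from an $\F$-free set by a null set.}
\end{equation}
Let $A=\{f>0\}$. Choose $\delta_n\to0$ so that $M_{\delta_n}1_A\to1_A$ almost everywhere, and let $A'$ be the set where the limit is $1$. If $A'$ contained a copy of a member of $\F$, then for large $n$ a positive proportion of the rotations within $\delta_n$ of the identity would carry that copy into $A$. This would give $I_\F(f)>0$.

Now let $\F^\nu\to\F$, and let $A_\nu$ be sets with $I_{\F^\nu}(1_{A_\nu})\to0$. By Theorem~\ref{thm}, every weak$^*$ limit point $f$ of $1_{A_\nu}$ satisfies $I_\F(f)=0$. By \eqref{removal} there is an $\F$-free set of measure at least $\limsup\sigma(A_\nu)$. This proves (i), (ii), and the upper semicontinuity in (iii).

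For lower semicontinuity, let $A$ be $\F$-free and put $A_\delta=\{M_\delta1_A>1-\frac1{2(d+1)}\}$. Then $\sigma(A_\delta)\to\sigma(A)$ as $\delta\to0$. By a union bound, the larger set $\{M_\delta1_A>1-\frac1{d+1}\}$ is $\F$-free. Since $M_\delta1_A$ is uniformly continuous, $A_\delta$ is $\F^\nu$-free for all large $\nu$.

To prove (iv), intersect an $\F$-free set with a random rotation of a $\{Q^\nu\}$-free set. This gives $m(\F\cup\{Q^\nu\})\ge m(\F)m(\{Q^\nu\})$. For the converse, let $A_\nu$ be $(\F\cup\{Q^\nu\})$-free. We may assume that $m(\{Q^\nu\})\to\alpha$ and $1_{A_\nu}\wto f$. By Theorem~\ref{thm} and \eqref{removal}, $\sigma\{f>0\}\le m(\F)$. So it suffices to show that $f(x)\le\alpha$ at each Lebesgue point $x$.

Given $\eps>0$, use Vitali's theorem to choose finitely many disjoint closed caps of total measure at least $1-\eps$. Take them so small that $f$ has average greater than $f(x)-\eps$ on the congruent caps centered at $x$. In each chosen cap, place a rotated copy of the part of $A_\nu$ lying in the congruent cap at $x$. The chosen caps are at positive distance from each other, so for large $\nu$ the union of these copies is $\{Q^\nu\}$-free. Hence $\alpha\ge(1-\eps)(f(x)-\eps)$, and (iv) follows. \qed

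\section{Proof of Lemma~\ref{dichotomy}}\label{last}

Let $Y$ be the compactification of $\R^3$ by the sphere of directions at infinity. Apply Lemma~\ref{young} to the maps $\xi_j^\nu:S^2\to Y$, with $P^\nu=P$. In this section $\pi_{j,x}$ denotes the resulting measures. Almost every $\pi_{j,x}$ is supported in the closure of $x^\perp$ in $Y$.

Let $Z$ be the closed set of pairs $(y,x)\in Y\times S^2$ such that $y$ is a point at infinity whose direction is orthogonal to $x$. The inner product $y\cdot x$ extends to a continuous function from the complement of $Z$ to $[-\infty,\infty]$, and this extension is finite exactly when $y$ is finite. Apply Lemma~\ref{turn} to the part of $\pi_{i,x}$ at infinity, regarded as a measure on unit vectors. It shows that for $i\ne k$ and almost every $g$,
\begin{equation}\label{offZ}
(y,x_k)\notin Z\quad\text{for $\pi_{i,x_i}$-almost every }y.
\end{equation}

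Let $\{i,j,k\}=\{1,2,3\}$. The inner product of \eqref{res} with $x_k$ involves only two of the unknowns:
$$\xi_i^\nu(x_i)\cdot x_k=-\xi_j^\nu(x_j)\cdot x_k\quad\text{for almost every }g\in E_\nu.$$
Consider the images of $1_{E\cap E_\nu}\,dg$ under $g\mapsto(g,\xi_i^\nu(x_i),\xi_j^\nu(x_j))$. They converge weakly to $1_E\,dg\,d\pi_{i,x_i}\,d\pi_{j,x_j}$, by Lemma~\ref{young} and approximation of $1_E$ in $L^1$ by continuous functions. They all vanish on the open set
$$\big\{(g,y,y'):(y,x_k)\notin Z,\ (y',x_k)\notin Z,\ y\cdot x_k\ne-y'\cdot x_k\big\},$$
and therefore so does their limit. Together with \eqref{offZ}, this shows that for almost every $g\in E$,
$$y\cdot x_k=-y'\cdot x_k\quad\text{for $(\pi_{i,x_i}\times\pi_{j,x_j})$-almost every }(y,y').$$
Two independent random variables which are almost surely equal are almost surely constant. So both sides equal one constant in $[-\infty,\infty]$.

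It follows that for almost every $g\in E$, the three measures $\pi_{j,x_j}$ are either all carried by $\R^3$, or all carried by the sphere at infinity. Which case occurs can be read off from any one of the points $x_j$. The set where the first case occurs is thus saturated, and its measure is $0$ or $|E|$.

If its measure is $0$, then $|\xi^\nu|\to\infty$ in measure on $E$.

If its measure is $|E|$, then for almost every $g\in E$ we have $(y-y')\cdot x_k=0$ for $(\pi_{i,x_i}\times\pi_{i,x_i})$-almost every $(y,y')$. Apply Lemma~\ref{turn} to the distribution of the nonzero differences $y-y'$ of finite points. It forces $y=y'$ almost surely, so that $\pi_{i,x_i}$ is a point mass. Define $\xi_i(x)$ to be the support of $\pi_{i,x}$ when this is a single point of $x^\perp$, and to be zero otherwise. Weak convergence of the laws to point masses implies that $\xi_i^\nu(x_i)\to\xi_i(x_i)$ in measure on $E$. The limit triple inherits \eqref{res} on $E$, and so defines an element of $\V$. \qed

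\end{document}
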